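\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\wh}{\widehat}
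\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the anisotropic local law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the anisotropic local law of Knowles and Yin for sample covariance matrices $TXX^\top T^\top$, with the optimal error bounds and on all scales $\eta\geq N^{-1+\tau}$. We reveal the columns of $X$ one at a time, and represent each column not yet revealed by a fixed complex multiple of its covariance. This gives a path from the deterministic equivalent to the resolvent, which is controlled by Burkholder's inequality and a single induction.

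The proof uses no Gaussian comparison, cumulant expansion, fluctuation averaging, or stability analysis. It also gives more than the original theorem: the averaged law holds without any regularity assumption on the asymptotic density, and the anisotropic law holds wherever the deterministic equivalent is bounded.
\end{abstract}

\section{Introduction}

\subsection{Local laws}
Let $Q$ be a large symmetric random matrix with eigenvalues of order one. Its resolvent at $z=E+\ii\eta$ describes the spectrum in a window of width $\eta$ around $E$. A \emph{local law} approximates the resolvent by a deterministic matrix for all $\eta$ slightly larger than the eigenvalue spacing. The law is \emph{averaged} if it concerns the normalized trace. It is \emph{anisotropic} if it concerns $\langle\bv,(Q-z)^{-1}\bw\rangle$ for arbitrary deterministic vectors, with an approximating matrix that need not be scalar. Such estimates are the usual input for results on rigidity, delocalization, outliers, and universality.

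\subsection{Sample covariance matrices}
We consider $Q=TXX^\top T^\top$, where $T$ is deterministic and $X$ has independent entries. The global law is due to Marchenko and Pastur \cite{MP}. For $T=1$, local laws were proved in \cite{PY,BEKYY}. The optimal anisotropic and averaged laws for general $T$ are the main theorem of Knowles and Yin \cite[Theorem 3.6]{KY}. Their proof has three stages. An entrywise law for diagonal $T$ comes from fluctuation averaging and the stability of the self-consistent equation. A high-moment expansion extends it to arbitrary directions for Gaussian $X$. A comparison argument, iterated over scales, then removes the Gaussian assumption.

Other routes have been found since. He, Knowles, and Rosenthal \cite{HKR} derive isotropic self-consistent equations by cumulant expansions, and Wang and Qin \cite{WQ} apply this method to separable covariance matrices. Fan, Ma, Paquette, and Wang \cite{FMPW} allow dependence within columns, using a tensor network form of fluctuation averaging. Most recently, Ma and Misiakiewicz \cite{MM} proved the anisotropic law assuming only concentration of quadratic forms in the columns. They follow the zigzag strategy of \cite{CES}, alternating an Ornstein--Uhlenbeck flow with a comparison step, and they prove the averaged law needed along the flow by a separate fluctuation averaging argument.

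\subsection{Outline of results}
We prove the anisotropic and averaged laws together, by one argument. The general statement, Theorem \ref{thm:general}, makes no regularity assumption on the asymptotic density and allows $T$ to be rectangular or singular. Its anisotropic bound involves the size $\Gamma$ of the deterministic equivalent. An elementary computation shows that $\Gamma$ is bounded under the hypotheses of Knowles and Yin, and this gives their theorem, stated here as Theorem \ref{thm:KY}. We use no result of \cite{KY}, and no earlier local or global law. We do not revisit the applications in \cite{KY} to rigidity and edge universality, or the results there on deformed Wigner matrices.

\subsection{Overview of the proof}
Write $Q=\sum_{j=1}^N\by_j\by_j^\top$ and $\Sigma=TT^\top$. Let $m$ be the Stieltjes transform of the asymptotic density, and set $b=-zm(z)$. Consider the matrices
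\begin{equation}\label{eq:intro}
\Bigl(\sum_{j\leq k}\by_j\by_j^\top+\Bigl(1-\frac kN\Bigr)b\,\Sigma-z\Bigr)^{-1},\qquad k=0,\dots,N .
\end{equation}
For $k=0$ this is the deterministic equivalent, and for $k=N$ it is the resolvent. Three observations control the path between them.

First, adding $\by\by^\top$ to a symmetric matrix with inverse $A$ changes the inverse by $-\beta A\by\by^\top A$, where $\beta=(1+\by^\top A\by)^{-1}$. The equation defining $m$ says that $\beta\approx b$ as long as $N^{-1}\tr\Sigma A$ is close to its initial value. Replacing $b\Sigma/N$ by $\by\by^\top$ is therefore a martingale step to leading order.

Second, $\im b<0$, so the unrevealed columns regularize \eqref{eq:intro}. Step $k$ takes place on the scale $\eta_k\asymp\eta+(1-k/N)\im m$. It changes a typical generalized entry by an amount of order $w_k\asymp\im m/(N\eta_k)$, and $\sum_kw_k=O(\log N)$. Hence errors of relative size $\sqrt{w_k}$ can be summed in absolute value at the cost of a logarithm. No cancellation beyond the martingale property is needed, and third moments play no special role. For traces, the same estimates give the precision $(N\eta)^{-1}$.

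Third, the error in $N^{-1}\tr\Sigma A$ feeds back linearly into its own evolution. A Ward identity bounds the coefficient by $(1+o(1))w_k$, while $\eta_{k-1}/\eta_k=1+w_k$. The feedback thus amplifies the error essentially at the rate at which the target $(N\eta_k)^{-1}$ grows. This takes the place of a stability analysis.

To treat all blocks of the linearized resolvent at once, we append the $j$-th coordinate vector to the $j$-th column of $X$.

The idea of such a path has a history. Marchenko and Pastur \cite{MP} already add rank-one terms one by one and solve the limiting equation by characteristics. Rank-one updates against a moving spectral parameter also underlie the barrier method of \cite{BSS}. The closest precedent known to us is the work of Cheng and Montanari \cite{CM} on ridge regression. For real negative $z$, they use a martingale interpolation of the form \eqref{eq:intro}, with an adaptively chosen coefficient of $\Sigma$. The scales $\eta_k$ and the use of Ward identities along the path are discrete counterparts of the characteristic flow method; see Huang and Landon \cite{HL}, and von Soosten and Warzel \cite{vSW}, who prove a weak local semicircle law by a martingale argument. What we add is that the discrete path, with the fixed complex coefficient $b$, yields the optimal local laws with no further input.

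\subsection*{Conventions}
All quantities may depend on $N$ unless they are called fixed or constant, and $N$ is always large. Constants $c,C>0$ may depend on fixed parameters, and $A\asymp B$ means $cA\leq B\leq CA$. We write $A^\top$ for the transpose, $A^*$ for the adjoint, and $\im A=(A-A^*)/2\ii$. The operator and Hilbert--Schmidt norms are $\|A\|$ and $\|A\|_{\HS}$. Scalars are identified with multiples of the identity.

\section{Model}

\subsection{Definition of the model}
Let $T$ be a real deterministic $M\times\wh M$ matrix and $X$ a real random $\wh M\times N$ matrix. Let $\sigma_1\geq\dots\geq\sigma_M\geq0$ be the eigenvalues of $\Sigma:=TT^\top$. Fix $\tau\in(0,1)$. The following hypotheses are those of \cite[Assumption 2.1]{KY}, and they are in force throughout.

\begin{assumption}\label{ass}
We have $M\asymp\wh M\asymp N$. The entries of $X$ are independent, with
\[
\E X_{ij}=0,\qquad \E X_{ij}^2=N^{-1},\qquad \E|\sqrt N X_{ij}|^p\leq C_p\quad(p\in\mathbb N).
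\]
Moreover, $\sigma_1\leq\tau^{-1}$, and at least $\tau M$ of the $\sigma_i$ exceed $\tau$.
\end{assumption}

\subsection{Asymptotic eigenvalue density}
For each $z$ in the upper half-plane $\C_+$ there is a unique $m=m(z)\in\C_+$ such that
\begin{equation}\label{eq:m}
z=f(m),\qquad f(x):=-\frac1x+\frac1N\sum_{i=1}^M\frac{\sigma_i}{1+x\sigma_i}.
\end{equation}
The function $m$ is the Stieltjes transform of a compactly supported probability measure $\varrho$ on $[0,\infty)$; see \cite{MP,SB}.

An \emph{edge} is a value $a=f(x)$ at a real critical point $x$ of $f$. We also call $0$ an edge if it is an endpoint of an interval of $\supp\varrho$. By Silverstein and Choi \cite{SC}, $\varrho$ has a continuous density on $(0,\infty)$, and every boundary point of $\supp\varrho$ in $(0,\infty)$ is an edge. The \emph{bulk components} are the intervals between consecutive edges that are contained in $\supp\varrho$. In \cite{KY} the edges are labelled $a_k$ and the bulk components $[a_{2k},a_{2k-1}]$.

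\begin{definition}[Regularity]\label{def:reg}
An edge $a=f(x)$ is regular if $a\geq\tau$ and $|x+\sigma_i^{-1}|\geq\tau$ whenever $\sigma_i>0$. A bulk component $[a',a]$ is regular if, for each fixed $\tau'>0$, the density of $\varrho$ on $[a'+\tau',a-\tau']$ is at least a positive constant depending on $\tau$ and $\tau'$.
\end{definition}

This is \cite[Definition 2.7]{KY} without the requirement that a regular edge be separated from the other edges, which we do not need.

\section{Results}

\subsection{Basic definitions}
We write $z=E+\ii\eta$ and define
\[
\bD:=\bigl\{z:\ |z|\geq\tau,\ |E|\leq\tau^{-1},\ N^{-1+\tau}\leq\eta\leq\tau^{-1}\bigr\},\qquad
\Psi:=\sqrt{\frac{\im m}{N\eta}}+\frac1{N\eta},
\]
as well as
\[
R:=(X^\top T^\top TX-z)^{-1},\qquad m_N:=\frac1N\tr R .
\]
If $\wh M=M$ and $T=\Sigma^{1/2}>0$, we also set
\[
G:=\begin{pmatrix}-\Sigma^{-1}&X\\X^\top&-z\end{pmatrix}^{-1},\qquad
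\Pi:=\begin{pmatrix}-\Sigma(1+m\Sigma)^{-1}&0\\0&m\end{pmatrix},\qquad
\underline\Sigma:=\begin{pmatrix}\Sigma&0\\0&1\end{pmatrix}.
\]

An event holds \emph{with high probability} if, for each fixed $D$, its probability is at least $1-N^{-D}$ for large $N$. We write $\xi\prec\zeta$ or $\xi=O_\prec(\zeta)$ if, for each fixed $\eps>0$, we have $|\xi|\leq N^\eps\zeta$ with high probability. For a matrix, $A=O_\prec(\zeta)$ means that $\langle\bv,A\bw\rangle\prec\zeta|\bv||\bw|$ for deterministic $\bv,\bw$. The threshold for $N$ is always uniform in all parameters that are not fixed, such as $z$, $\bv$, $\bw$, and indices.

\subsection{The full spectrum}

\begin{theorem}[Anisotropic local law; {\cite[Theorem 3.6]{KY}}]\label{thm:KY}
Suppose that Assumption \ref{ass} holds, that $T=\Sigma^{1/2}>0$, and that all edges $a\geq\tau$ and all bulk components are regular. Then
\begin{equation}\label{eq:avg}
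m_N-m=O_\prec\Bigl(\frac1{N\eta}\Bigr)
\end{equation}
uniformly in $z\in\bD$. Moreover, for any fixed $\tau'>0$,
\begin{equation}\label{eq:KY}
\underline\Sigma^{-1}(G-\Pi)\,\underline\Sigma^{-1}=O_\prec(\Psi)
\end{equation}
uniformly in $z\in\bD$ at distance at least $\tau'$ from the edges $a<\tau$.
\end{theorem}

\begin{remark}\label{rem:margin}
The last restriction concerns the edges about which nothing is assumed. It is void unless one of them lies within $\tau'$ of the cutoff $\tau$. It is not written in the statement in \cite{KY}, but it is implicit in the proof \cite[Section 9]{KY}, which treats every edge that it meets as regular.

Some such margin is necessary. We only indicate why, as nothing below depends on it. Let $\tau$ be small, $X$ Gaussian, $M=N/4$, and $\Sigma=\diag(1,\dots,1,\sigma)$. Tune $\sigma$ so that the component of length $O(N^{-1/2})$ that it creates lies $N^{-1/4}$ to the left of $\tau$. At $z=\tau+\ii N^{-1/4}$ we have $\Psi\asymp N^{-1/2}$ and $|\Pi_{MM}|\asymp N^{1/4}$. By Schur's formula $1/G_{MM}$ fluctuates on the scale $N^{-1/2}$, so $G_{MM}$ fluctuates on the scale $1$. Theorem \ref{thm:general} covers such points too, with a larger error.
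\end{remark}

\subsection{The general anisotropic local law}
For arbitrary $T$, define
\begin{equation}\label{eq:YS}
Y:=\begin{pmatrix}X\\I_N\end{pmatrix},\qquad
S:=\begin{pmatrix}T^\top T&0\\0&0\end{pmatrix},\qquad
\Gamma(z):=\sup_{\eta\leq y\leq\tau^{-1}}\bigl\|(1+m(E+\ii y)S)^{-1}\bigr\| .
\end{equation}
Here $S$ acts on $\R^{\wh M}\oplus\R^N$, and it has the same nonzero eigenvalues as $\Sigma$. Note that $\Gamma\geq1$ and $R=(Y^\top SY-z)^{-1}$.

\begin{theorem}[General local law]\label{thm:general}
Suppose that Assumption \ref{ass} holds. Then, uniformly in $z\in\bD$, we have \eqref{eq:avg} and
\begin{equation}\label{eq:general}
YRY^\top-m(1+mS)^{-1}=O_\prec(\Gamma^2\Psi).
\end{equation}
\end{theorem}

\begin{proposition}[Boundedness of $\Gamma$]\label{prop:Gamma}
There is a constant $\tau_0>0$ such that the following holds for any fixed $\tau'>0$. We have $\Gamma(z)\leq C$ for all $z\in\bD$ satisfying one of these conditions:
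\begin{enumerate}
\item[(i)] $|E-a|\leq\tau_0$ for a regular edge $a$;
\item[(ii)] $E\in[a'+\tau',a-\tau']$ for a regular bulk component $[a',a]$;
\item[(iii)] $\dist(E,\supp\varrho)\geq\tau'$;
\item[(iv)] $\eta\geq\tau'$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:KY}]
By Schur's complement formula,
\[
G=\begin{pmatrix}\Sigma XRX^\top\Sigma-\Sigma&\Sigma XR\\RX^\top\Sigma&R\end{pmatrix},
\]
so the left-hand sides of \eqref{eq:KY} and \eqref{eq:general} are equal. It remains to bound $\Gamma$. Let $\kappa:=\min(\tau_0,\tau/2,\tau'/2)$. If $\eta\geq\kappa$, then (iv) holds with $\kappa$ in place of $\tau'$. Otherwise $E$ is at distance at least $\kappa$ from $0$ and from the edges $a<\tau$. Then either (i) holds, or $E$ is at distance at least $\kappa$ from all edges. In the latter case (ii) or (iii) holds with $\kappa$ in place of $\tau'$.
\end{proof}

\begin{remark}
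Cases (i)--(iii) also give the local laws for individual spectral regions in \cite[Theorems 3.14--3.16]{KY}. In \cite[Theorems 3.21 and 3.22]{KY} one assumes $|1+m\sigma_i|\geq\tau$ on a domain that is closed under increasing $\eta$, so that $\Gamma\leq\tau^{-1}$ there. Their conclusions thus follow from Theorem \ref{thm:general}, without the hypotheses on the Gaussian case and on stability. Finally, since $(Q-z)^{-1}=z^{-1}(TXRX^\top T^\top-1)$, the upper left block of \eqref{eq:general} gives, for any $T$,
\[
\bigl\langle\bv,\bigl((Q-z)^{-1}+z^{-1}(1+m\Sigma)^{-1}\bigr)\bw\bigr\rangle\prec\Gamma^2\Psi\,|\Sigma^{1/2}\bv|\,|\Sigma^{1/2}\bw| .
\]
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:tools} collects identities and standard inequalities. Section \ref{sec:main} contains the main argument, which applies when $N\eta\im m$ is at least a small power of $N$. Section \ref{sec:small} removes this restriction and completes the proof of Theorem \ref{thm:general}. Proposition \ref{prop:Gamma} is proved in Appendix \ref{sec:Gamma}.

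\section{Basic tools}\label{sec:tools}

We begin with elementary properties of $m$. Set
\[
b:=-zm,\qquad \nu:=\im(zm)=-\im b,\qquad t_i:=\frac{m\sigma_i}{1+m\sigma_i}.
\]

\begin{lemma}[Bounds on $m$]\label{lem:m}
For all $z\in\C_+$ we have
\begin{equation}\label{eq:t}
\frac1N\sum_it_i=1+zm,\qquad\frac1N\sum_i|t_i|^2\leq1,\qquad\nu>0 .
\end{equation}
If $\tau/4\leq|z|\leq4/\tau$, then
\begin{equation}\label{eq:mbounds}
|m|\asymp|b|\asymp1,\qquad c\eta\leq\im m\asymp\nu,\qquad\frac1N\sum_i\frac1{|1+m\sigma_i|^2}\leq C .
\end{equation}
\end{lemma}

\begin{proof}
Multiplying \eqref{eq:m} by $m$ gives the first identity. The imaginary parts of \eqref{eq:m} and of this identity read
\begin{equation}\label{eq:imparts}
\frac{\eta|m|^2}{\im m}+\frac1N\sum_i|t_i|^2=1,\qquad
\nu=\frac1N\sum_i\im t_i=\frac{\im m}N\sum_i\frac{\sigma_i}{|1+m\sigma_i|^2}.
\end{equation}
This proves \eqref{eq:t}, and Cauchy--Schwarz gives $|1+zm|\leq C$.

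Now let $|z|\asymp1$, so that $|m|\leq C$. If $|m|\leq\tau/2$, then $|m\sigma_i|\leq1/2$ for all $i$, and \eqref{eq:m} gives $|m|^{-1}\leq C$. Hence $|m|\asymp1$, and $\im m\geq\eta|m|^2\geq c\eta$. The last bound in \eqref{eq:mbounds} follows from $(1+m\sigma_i)^{-1}=1-t_i$. Together with \eqref{eq:imparts} it gives $\nu\leq C\im m$. The reverse inequality holds because $|1+m\sigma_i|\leq C$ and $\sum_i\sigma_i\geq\tau^2M$.
\end{proof}

Let $P$ be the orthogonal projection of $\C^{\wh M}\oplus\C^N$ onto the first summand, and let $\be_1,\dots,\be_N$ be the standard basis of the second. Consider a complex matrix $K=K^\top$ on this space with $\im K\leq0$. The matrix $S^{1/2}KS^{1/2}-z$ has imaginary part at most $-\eta$, so it has an inverse $L$ with $\|L\|\leq\eta^{-1}$. Since $SK$ has the same eigenvalues as $S^{1/2}KS^{1/2}$, we may define
\begin{equation}\label{eq:UFW}
U:=(1-z^{-1}SK)^{-1},\qquad F:=-KU,\qquad W:=-z^{-1}US .
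\end{equation}
Our object of study is $F$. The matrix $W$ is the resolvent $L$ weighted by the population covariance.

\begin{lemma}[Resolvent identities]\label{lem:id}
The matrices $F$ and $W$ are symmetric, and
\begin{equation}\label{eq:id1}
US^{1/2}=-zS^{1/2}L,\qquad W=S^{1/2}LS^{1/2}=PWP,\qquad U=1-z^{-1}SF .
\end{equation}
In particular $\be_j^\top U=\be_j^\top$. If $K'$ is a second such matrix, with associated $U',F',W'$, then
\begin{equation}\label{eq:id2}
F'-F=-U'^\top(K'-K)U,\qquad U'-U=-W'(K'-K)U .
\end{equation}
\end{lemma}

\begin{proof}
We have $U^\top=(1-z^{-1}KS)^{-1}$ and $KU=U^\top K$, so $F$ is symmetric. The first two claims of \eqref{eq:id1} follow from $U^{-1}S^{1/2}=-z^{-1}S^{1/2}L^{-1}$, and the third from $U-z^{-1}SKU=1$. For \eqref{eq:id2}, use $K'-K=K'U^{-1}-(U'^\top)^{-1}K$ and $U'-U=U'(U^{-1}-U'^{-1})U$.
\end{proof}

\begin{lemma}[Ward estimates]\label{lem:ward}
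We have
\begin{equation}\label{eq:wardF}
\im F=U^*(-\im K)U+\eta|z|^{-2}F^*SF\geq0 .
\end{equation}
If $-\im K\geq\alpha P$ with $\alpha\geq0$, and $\gamma:=\alpha+\tau\eta$, then
\begin{equation}\label{eq:ward}
\gamma\,W^*W\leq\im W,\qquad\|W\|\leq\gamma^{-1},\qquad\gamma\,U^*PU\leq2\im F+2\eta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:id1}, $F=(U+z^{-1}SF)^*F=-U^*KU+\bar z^{-1}F^*SF$, which gives \eqref{eq:wardF}. Since $\tau S\leq1$,
\[
\im L=L^*\bigl(\eta-S^{1/2}(\im K)S^{1/2}\bigr)L\geq\gamma L^*SL .
\]
Multiplying by $S^{1/2}$ on both sides gives the first bound of \eqref{eq:ward}, and the second follows. Finally, \eqref{eq:wardF} and $S\geq\tau S^2$ give $\im F\geq\alpha U^*PU+\tau\eta(U-1)^*(U-1)$. The third bound follows because $U^*PU\leq2(U-1)^*(U-1)+2$.
\end{proof}

We use two standard probabilistic inequalities, for fixed $p\geq2$. First, for any column $\bx$ of $X$, deterministic complex matrix $A$, and deterministic complex vector $\bu$,
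\begin{equation}\label{eq:LDE}
\bigl\|\bx^\top A\bx-N^{-1}\tr A\bigr\|_{L^p}\leq C_pN^{-1}\|A\|_{\HS},\qquad
\|\bx^\top\bu\|_{L^p}\leq C_pN^{-1/2}|\bu| .
\end{equation}
The quadratic bound is \cite[Lemma B.26]{BS}, and the linear bound follows from it with $A=\bu\bu^*$. This is the only place where the independence of the entries within a column is needed. Second, Burkholder's inequality \cite{Bur}, combined with Minkowski's, gives for martingale differences $D_j$
\begin{equation}\label{eq:Burk}
\Bigl\|\sum_jD_j\Bigr\|_{L^p}\leq C_p\Bigl(\sum_j\|D_j\|_{L^p}^2\Bigr)^{1/2}.
\end{equation}

\section{Revealing the columns: the main argument}\label{sec:main}

Throughout this section $\eps\in(0,1/8)$ is fixed, and $z\in\bD$ satisfies
\begin{equation}\label{eq:regime}
N\eta\nu\geq N^{8\eps}.
\end{equation}
All estimates, including the deterministic terms $o(1)$, are uniform in such $z$.

\subsection{Interpolation}
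We regard the columns $\bx_j$ of $X$ as vectors in $\R^{\wh M}\oplus\{0\}$. The columns of $Y$ are then $\bxi_j:=\bx_j+\be_j$, and
\[
J_j:=\E\,\bxi_j\bxi_j^\top=N^{-1}P+\be_j\be_j^\top,\qquad\sum_{j=1}^NJ_j=1 .
\]
For $k=0,\dots,N$ define
\begin{equation}\label{eq:K}
K_k:=\sum_{j\leq k}\bxi_j\bxi_j^\top+b\sum_{j>k}J_j ,
\end{equation}
and let $U_k,F_k,W_k$ be the associated matrices \eqref{eq:UFW}. Since $K_0=b$ and $K_N=YY^\top$,
\begin{equation}\label{eq:ends}
U_0=(1+mS)^{-1},\qquad F_0=zm(1+mS)^{-1},\qquad F_N=zYRY^\top .
\end{equation}
Thus \eqref{eq:general} is a bound on $F_N-F_0$. We also follow the scalars
\[
g_k:=N^{-1}\tr W_k,\qquad\delta_k:=g_k-g_0 .
\]
By \eqref{eq:t} we have $g_0=-(1+zm)/(zm)$, and hence
\begin{equation}\label{eq:g0}
1+g_0=b^{-1},\qquad\im g_0=\nu|b|^{-2}.
\end{equation}

Next, we introduce the deterministic scales
\[
\eta_k:=\tau\eta+\Bigl(1-\frac kN\Bigr)\nu,\qquad w_k:=\frac\nu{N\eta_k},\qquad h_k:=\frac{N^{2\eps}}{(N\eta_k)^{1+\eps}} .
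\]
Since $-\im K_k\geq(1-k/N)\nu P$, the estimates \eqref{eq:ward} hold for $K_k$ with $\gamma=\eta_k$. From \eqref{eq:regime} and $1\leq N\eta_k\leq CN$ we get
\begin{equation}\label{eq:scales}
\frac1{N\eta_k}\leq CN^{-4\eps}\sqrt{w_k},\qquad\sqrt{w_k}\leq CN^{-4\eps}\nu,\qquad\frac{cN^\eps}{N\eta_k}\leq h_k\leq\frac{N^{2\eps}}{N\eta_k}.
\end{equation}
In particular, $h_k\leq\sqrt{w_k}=o(\nu)$ and $w_k\leq CN^{-8\eps}$. Moreover, $\eta_{k-1}/\eta_k=1+w_k$. Therefore $\prod_{k=1}^N(1+w_k)=\eta_0/\eta_N\leq CN$, and
\[
h_k-h_{k-1}=\bigl((1+w_k)^{1+\eps}-1\bigr)h_{k-1}\geq(1+\eps)w_kh_{k-1}.
\]
We conclude that
\begin{equation}\label{eq:sums}
\sum_{k=1}^Nw_k\leq C\log N,\qquad\sum_{j=1}^kw_jh_{j-1}\leq\frac{h_k}{1+\eps}.
\end{equation}

\subsection{Test matrices}
We shall estimate
\[
\Delta_k^B:=\tr B(F_k-F_0)
\]
for three types of deterministic \emph{test matrices} $B\geq0$. Each comes with a target precision $r_k$, which is nondecreasing in $k$:
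\[
\begin{array}{lll}
\text{(a)}&B=S^2/N,&r_k:=(N\eta_k)^{-1};\\[3pt]
\text{(b)}&B=S/N,&r_k:=(N\eta)^{-1};\\[3pt]
\text{(c)}&B=\bv\bv^\top\text{ with $\bv$ real and }|\bv|\leq\Gamma(z)^{-1},\quad&r_k:=\sqrt{w_k}.
\end{array}
\]
Type (a) drives the induction. Indeed, $W=-z^{-1}S+z^{-2}SFS$ by \eqref{eq:id1}, so that
\begin{equation}\label{eq:typea}
\Delta_k^{S^2/N}=z^2\delta_k .
\end{equation}
Types (b) and (c) will give the averaged and anisotropic laws.

Set $\omega_k:=w_k+\be_k^\top B\be_k$. For all three types,
\begin{gather}
\tr B\leq C,\qquad\im\tr BF_0\leq C\nu,\qquad\sum_{k=1}^N\omega_k\leq C\log N,\label{eq:B1}\\
\frac1{N\eta_k}+\sqrt{w_k\omega_k}\leq Cr_k,\qquad r_k\leq CN^{-4\eps}\nu .\label{eq:B2}
\end{gather}
The first bound in \eqref{eq:B1} is clear, and the third follows from it and \eqref{eq:sums}. For the second, \eqref{eq:wardF} and $\eta\leq C\nu$ give $\im F_0\leq C\nu\,U_0^*U_0$. Moreover $\tr BU_0^*U_0\leq C$, by \eqref{eq:mbounds} for types (a) and (b), and by the definition of $\Gamma$ for type (c). The bounds \eqref{eq:B2} follow from \eqref{eq:scales}, since $\omega_k=w_k\leq C(N\eta_k)^{-1}$ for types (a) and (b), and $\omega_k\leq C$ for type (c).

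\begin{proposition}\label{prop:main}
Under \eqref{eq:regime}, for every test matrix $B$ we have with high probability
\[
|\Delta_N^B|\leq N^{3\eps}r_N\leq\nu .
\]
\end{proposition}

The rest of this section proves Proposition \ref{prop:main}. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $\bx_1,\dots,\bx_k$, and define the events
\[
\Omega_k^B:=\bigl\{|\delta_j|\leq h_j\text{ and }|\Delta_j^B|\leq\nu\text{ for all }j\leq k\bigr\}\in\mathcal F_k .
\]

\subsection{One step}

\begin{lemma}\label{lem:step}
Let $B$ be a test matrix and $1\leq k\leq N$. On the event $\Omega_{k-1}^B$ we have
\begin{equation}\label{eq:step}
\Delta_k^B-\Delta_{k-1}^B=\lambda_k\delta_{k-1}+D_k+O_\prec(r_k\omega_k),
\end{equation}
where $\lambda_k$ and $D_k$ have the following properties on that event.
\begin{enumerate}
\item[(i)] $|\lambda_k|\leq C\omega_k$. For type (a), $|\lambda_k|\leq(1+o(1))|z|^2w_k$.
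\item[(ii)] $D_k$ is $\mathcal F_k$-measurable. Conditionally on $\mathcal F_{k-1}$, it has mean zero and $L^p$ norm at most $C_pr_k\sqrt{\omega_k}$ for every fixed $p\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bx=\bx_k$ and $\bxi=\bxi_k$. A hat denotes a matrix associated with
\[
\wh K:=K_{k-1}-bJ_k=K_k-\bxi\bxi^\top ,
\]
which is $\mathcal F_{k-1}$-measurable and satisfies $\im\wh K\leq0$.

\medskip\noindent\emph{The increment.}
Apply \eqref{eq:id2} with $(K',K)=(K_{k-1},\wh K)$. Since $W_{k-1}J_k=J_kW_{k-1}=W_{k-1}/N$, we get
\begin{equation}\label{eq:half}
U_{k-1}=\Bigl(1-\frac bNW_{k-1}\Bigr)\wh U,\qquad W_{k-1}=\Bigl(1-\frac bNW_{k-1}\Bigr)\wh W,
\end{equation}
and therefore
\[
F_{k-1}-\wh F=-b\,\wh U^\top J_k\wh U+\frac{b^2}{N^2}\wh U^\top W_{k-1}\wh U .
\]
Next, apply \eqref{eq:id2} with $(K',K)=(\wh K,K_k)$. The second identity gives $\bxi^\top\wh U=(1+\bx^\top\wh W\bx)\,\bxi^\top U_k$. The left-hand side is nonzero, so we may define $\beta:=(1+\bx^\top\wh W\bx)^{-1}$. The first identity then reads
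\[
F_k-\wh F=-\beta\,\wh U^\top\bxi\bxi^\top\wh U .
\]
Set $V:=N^{-1/2}P\wh UB^{1/2}$ and $\bu:=B^{1/2}\be_k$. Since $\be_k^\top\wh U=\be_k^\top$, we have
\begin{align*}
q&:=\bxi^\top\wh UB\wh U^\top\bxi=|\bu|^2+2\sqrt N\,\bx^\top V\bu+N\bx^\top VV^\top\bx,\\
q_0&:=\E[q\,|\,\mathcal F_{k-1}]=\tr J_k\wh UB\wh U^\top=|\bu|^2+\tr VV^\top .
\end{align*}
Subtracting the two formulas for $F$ and taking the trace against $B$, we obtain the exact identity
\begin{equation}\label{eq:exact}
\Delta_k^B-\Delta_{k-1}^B=-\beta q+bq_0-\frac{b^2}N\tr V^\top W_{k-1}V .
\end{equation}

\medskip\noindent\emph{A priori bounds.}
From now on we work on $\Omega_{k-1}^B$. Since $\|W_{k-1}\|/N\leq(N\eta_k)^{-1}=o(1)$, the factor in parentheses in \eqref{eq:half} has an inverse of norm $1+o(1)$. It also commutes with $P$. By \eqref{eq:g0} and $|\delta_{k-1}|=o(\nu)$ we have $\im g_{k-1}\leq(1+o(1))\nu|b|^{-2}$. Hence \eqref{eq:ward} gives
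\begin{equation}\label{eq:W}
\frac{\|W_{k-1}\|_{\HS}^2}{N^2}\leq\frac{\im g_{k-1}}{N\eta_{k-1}}\leq(1+o(1))\frac{w_k}{|b|^2},\qquad
\frac{\|\wh W\|_{\HS}^2}{N^2}\leq(1+o(1))\frac{w_k}{|b|^2}.
\end{equation}
Similarly, by \eqref{eq:ward}, \eqref{eq:B1}, $|\Delta_{k-1}^B|\leq\nu$, and $\eta\leq C\nu$,
\begin{equation}\label{eq:VHS}
\|V\|_{\HS}^2\leq\frac CN\tr BU_{k-1}^*PU_{k-1}\leq C\,\frac{\im\tr BF_{k-1}+\eta\tr B}{N\eta_{k-1}}\leq Cw_k .
\end{equation}
We also have
\begin{equation}\label{eq:Vop}
\|V\|\leq Cr_k .
\end{equation}
Indeed, for type (a) we have $V=-z\wh W/N$ and $\|\wh W\|\leq C/\eta_k$. For type (b) we have $V=-zS^{1/2}\wh L/N$ and $\|\wh L\|\leq1/\eta$. For type (c) we use \eqref{eq:VHS}.

Let $Z:=\bx^\top\wh W\bx-N^{-1}\tr\wh W$. We apply \eqref{eq:LDE} conditionally on $\mathcal F_{k-1}$, and recall that $|\bu|^2=\be_k^\top B\be_k$. With $\|\cdot\|_p$ denoting the conditional $L^p$ norm, \eqref{eq:W}--\eqref{eq:Vop} yield
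\begin{equation}\label{eq:moments}
|q_0|\leq C\omega_k,\qquad\|Z\|_p\leq C_p\sqrt{w_k},\qquad
\|q-q_0\|_p\leq C_p\|V\|\bigl(|\bu|+\|V\|_{\HS}\bigr)\leq C_pr_k\sqrt{\omega_k}.
\end{equation}
By Markov's inequality, $Z\prec\sqrt{w_k}$ and $q-q_0\prec r_k\sqrt{\omega_k}$.

\medskip\noindent\emph{Expansion.}
By \eqref{eq:half} and \eqref{eq:W}, $N^{-1}\tr\wh W-g_{k-1}=bN^{-2}\tr W_{k-1}\wh W=O(w_k)$. Hence \eqref{eq:g0} gives
\[
\beta^{-1}=b^{-1}+\delta_{k-1}+Z+O(w_k).
\]
Here $|b|\asymp1$ and $|\delta_{k-1}|+|Z|\prec\sqrt{w_k}\leq CN^{-4\eps}$. Therefore
\[
\beta-b=-b^2(\delta_{k-1}+Z)+O_\prec(w_k)=O_\prec(\sqrt{w_k}).
\]
It follows that
\begin{align*}
-\beta q+bq_0&=-(\beta-b)q_0-b(q-q_0)-(\beta-b)(q-q_0)\\
&=b^2q_0\,\delta_{k-1}+\bigl[b^2q_0Z-b(q-q_0)\bigr]+O_\prec\bigl(w_k\omega_k+r_k\sqrt{w_k\omega_k}\bigr).
\end{align*}
The last term of \eqref{eq:exact} is at most $C\|W_{k-1}\|\|V\|_{\HS}^2/N\leq Cw_k/(N\eta_k)$ in absolute value. By \eqref{eq:B2} and $w_k\leq\omega_k$, all these errors are $O_\prec(r_k\omega_k)$. This proves \eqref{eq:step} with
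\[
\lambda_k:=b^2q_0,\qquad D_k:=b^2q_0Z-b(q-q_0).
\]
Claim (ii) and the first part of (i) follow from \eqref{eq:moments} and \eqref{eq:B2}. For type (a) we have $q_0=z^2N^{-2}\tr\wh W^2$, so the second part of (i) follows from \eqref{eq:W}.
\end{proof}

\subsection{Induction and conclusion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
The variables $\mathbf 1(\Omega_{j-1}^B)D_j$ are martingale differences. Since $r_j$ is nondecreasing, \eqref{eq:Burk} and \eqref{eq:B1} give
\[
\Bigl\|\sum_{j\leq k}\mathbf 1(\Omega_{j-1}^B)D_j\Bigr\|_{L^p}\leq C_pr_k\sqrt{\log N},\qquad\sum_{j\leq k}r_j\omega_j\leq Cr_k\log N .
\]
We sum \eqref{eq:step}, and use Markov's inequality and a union bound. With high probability, we find that
\begin{equation}\label{eq:summed}
|\Delta_k^B|\leq\sum_{j=1}^k|\lambda_j|\,h_{j-1}+N^{\eps/2}r_k\qquad\text{for every $k$ such that $\Omega_{k-1}^B$ holds.}
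\end{equation}

We work on the event that \eqref{eq:summed} holds both for $B$ and for the test matrix $S^2/N$, and prove $\Omega_k^B$ by induction on $k$. The case $k=0$ is trivial. Suppose that $\Omega_{k-1}^B$ holds. Then so does $\Omega_{k-1}^{S^2/N}$, by \eqref{eq:typea} and $h_j=o(\nu)$. We apply \eqref{eq:summed} to $S^2/N$ and divide by $|z|^2$. By Lemma \ref{lem:step} (i), \eqref{eq:scales}, and \eqref{eq:sums},
\[
|\delta_k|\leq(1+o(1))\sum_{j=1}^kw_jh_{j-1}+\frac{CN^{\eps/2}}{N\eta_k}\leq\Bigl(\frac{1+o(1)}{1+\eps}+CN^{-\eps/2}\Bigr)h_k\leq h_k .
\]
Next, we apply \eqref{eq:summed} to $B$. Since $h_{j-1}\leq h_k\leq CN^{2\eps}r_k$, the bounds \eqref{eq:B1} and \eqref{eq:B2} give
\[
|\Delta_k^B|\leq CN^{2\eps}r_k\log N+N^{\eps/2}r_k\leq N^{3\eps}r_k\leq\nu .
\]
Hence $\Omega_k^B$ holds. The last display for $k=N$ is the claim.
\end{proof}

\section{Small scales and proof of Theorem \ref{thm:general}}\label{sec:small}

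Condition \eqref{eq:regime} is removed by a familiar monotonicity argument; compare \cite{BK}.

\begin{lemma}\label{lem:mono}
Let $\varphi$ be holomorphic on $\C_+$ with $\im\varphi\geq0$. If $0<\eta\leq\tilde\eta$, then
\[
|\varphi(E+\ii\eta)-\varphi(E+\ii\tilde\eta)|\leq\frac{\tilde\eta}\eta\,\im\varphi(E+\ii\tilde\eta).
\]
\end{lemma}

\begin{proof}
The Schwarz--Pick lemma gives $|\varphi'(E+\ii y)|\leq y^{-1}\im\varphi(E+\ii y)$. Hence $y\im\varphi(E+\ii y)$ is nondecreasing in $y$, and $|\varphi'(E+\ii y)|\leq y^{-2}\tilde\eta\im\varphi(E+\ii\tilde\eta)$ for $y\leq\tilde\eta$. Now integrate over $y\in[\eta,\tilde\eta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $\eps\in(0,1/8)$ and let $z\in\bD$. Let $B=S/N$, or $B=\bv\bv^\top$ with $\bv$ real and $|\bv|=\Gamma(z)^{-1}$. Keeping $B$ fixed, we regard $\varphi_N:=\tr BF_N$ and $\varphi_0:=\tr BF_0$ as functions of the spectral parameter. They are holomorphic on $\C_+$ by \eqref{eq:ends}, and have nonnegative imaginary part by \eqref{eq:wardF}.

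By \eqref{eq:ends} and \eqref{eq:t}, $\tr SF_N=zN(1+zm_N)$ and $\tr SF_0=zN(1+zm)$. Hence, for the two choices of $B$,
\begin{equation}\label{eq:phi}
\varphi_N(z)-\varphi_0(z)=z^2(m_N-m),\qquad\text{respectively}\qquad z\,\bv^\top\bigl(YRY^\top-m(1+mS)^{-1}\bigr)\bv .
\end{equation}
If \eqref{eq:regime} holds at $z$, then Proposition \ref{prop:main} and $\nu\asymp\im m$ bound these quantities, with high probability, by $N^{3\eps}(N\eta)^{-1}$ and $CN^{3\eps}\Psi$ respectively.

Suppose now that \eqref{eq:regime} fails at $z$. At $E+\ii\tau^{-1}$ its left-hand side is at least $cN$, by \eqref{eq:mbounds}. By continuity there is $\tilde z=E+\ii\tilde\eta\in\bD$ with $\tilde\eta>\eta$ and $N\tilde\eta\,\nu(\tilde z)=N^{8\eps}$. Since $\Gamma(\tilde z)\leq\Gamma(z)$, the matrix $B$ is a test matrix at $\tilde z$. Proposition \ref{prop:main} and \eqref{eq:B1} give, with high probability,
\[
|\varphi_N(\tilde z)-\varphi_0(\tilde z)|+\im\varphi_0(\tilde z)+\im\varphi_N(\tilde z)\leq C\nu(\tilde z).
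\]
Applying Lemma \ref{lem:mono} to $\varphi_N$ and $\varphi_0$, we obtain
\[
|\varphi_N(z)-\varphi_0(z)|\leq C\,\frac{\tilde\eta\,\nu(\tilde z)}\eta=\frac{CN^{8\eps}}{N\eta}.
\]

Since $\eps$ is arbitrary and $|z|\asymp1$, this proves \eqref{eq:avg}. It also proves \eqref{eq:general} when tested on two equal real vectors. The matrix in \eqref{eq:general} is symmetric, so polarization extends the bound to all pairs of real vectors. Complex vectors are split into their real and imaginary parts.
\end{proof}

\appendix

\section{Boundedness of the deterministic equivalent}\label{sec:Gamma}

This appendix is deterministic. We first prove that $m$ is uniformly H\"older continuous, by an argument of the kind used for quadratic vector equations in \cite{AEK}.

\begin{lemma}\label{lem:holder}
On $\{z\in\C_+:\tau/2\leq|z|\leq2/\tau\}$ we have $|m(z)-m(z')|\leq C|z-z'|^{1/3}$. In particular, $m$ extends to the closure of this set with the same bound.
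\end{lemma}

\begin{proof}
Let $\tau/4\leq|z|\leq4/\tau$. Differentiating \eqref{eq:m} gives $m^2/m'=1-N^{-1}\sum_it_i^2$. By \eqref{eq:t}, \eqref{eq:imparts}, and Cauchy--Schwarz,
\[
\re\frac{m^2}{m'}\geq\frac1N\sum_i\bigl(|t_i|^2-\re t_i^2\bigr)=\frac2N\sum_i(\im t_i)^2\geq c\nu^2 .
\]
Hence $|m'|\leq C(\im m)^{-2}$. We also have $|m'|\leq\eta^{-1}\im m$, as for any Stieltjes transform. Together these give $|m'|^3\leq C\eta^{-2}$. If $h:=|z-z'|\leq\tau/4$, the claim follows by integrating $m'$ along the polygon $z,\ z+\ii h,\ z'+\ii h,\ z'$. For larger $h$ it follows from $|m|\leq C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Gamma}]
Let $d(z):=\min_{i:\sigma_i>0}|m(z)+\sigma_i^{-1}|$. Since $(1+m\sigma_i)^{-1}=1-m/(m+\sigma_i^{-1})$, it suffices to show that $d(E+\ii y)\geq c$ for $\eta\leq y\leq\tau^{-1}$. We always have $d(E+\ii y)\geq\im m(E+\ii y)\geq cy$. This settles (iv), and also the case $|E|<\tau/2$, in which $\eta\geq\tau/2$.

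Let $|E|\geq\tau/2$. Then Lemma \ref{lem:holder} gives
\[
d(E+\ii y)\geq\max\bigl(cy,\ d(E)-Cy^{1/3}\bigr),
\]
so it is enough to prove that $d(E)\geq c$. At the real points considered below, $|m|\asymp1$ and $N^{-1}\sum_i|t_i|^2\leq1$ hold by continuity. In particular, $m$ is not a pole of $f$ there, and \eqref{eq:m} remains valid.

\medskip\noindent\emph{Case (i).}
Let $a=f(x)$ with $f'(x)=0$. We claim that $m(a)=x$. Write $m=m(a)$, and let $s_i:=x\sigma_i/(1+x\sigma_i)$. The $s_i$ are real, and $f'(x)=0$ means that $N^{-1}\sum_is_i^2=1$. Moreover,
\[
0=f(m)-f(x)=\frac{m-x}{mx}\Bigl(1-\frac1N\sum_is_it_i\Bigr).
\]
If the second factor vanishes, then $N^{-1}\sum_i|t_i-s_i|^2\leq1-2+1=0$, so $t_1=s_1$. In either case $m=x$. Regularity now gives $d(a)\geq\tau$. By Lemma \ref{lem:holder}, $d(E)\geq\tau-C\tau_0^{1/3}\geq\tau/2$ if $\tau_0$ is small enough.

\medskip\noindent\emph{Case (ii).}
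The density of $\varrho$ at $E$ is $\pi^{-1}\im m(E)$. Hence $d(E)\geq\im m(E)\geq c$.

\medskip\noindent\emph{Case (iii).}
Let $\kappa:=\min(\tau'/2,\tau/4)$. On $[E-\kappa,E+\kappa]$ the function $m$ is real and smooth, and Jensen's inequality gives
\[
m'(u)=\int\frac{\varrho(\dd s)}{(s-u)^2}\geq m(u)^2\geq c .
\]
The image of this interval therefore contains $[m(E)-c\kappa,\,m(E)+c\kappa]$. It contains no pole $-\sigma_i^{-1}$ of $f$, so $d(E)\geq c\kappa$.
\end{proof}

\end{document}
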